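\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prob}[theo]{Problem}

\title{Minimum number of $k$-cycles in planar triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hakimi and Schmeichel began in 1979 the study of the number of $k$-cycles in an $n$-vertex planar triangulation. Lo and Zamfirescu showed that this number is $\Omega(n)$ for $k$ up to order $n^{\log_3 2}$, beyond which it can be zero. In this paper, we determine the minimum exactly when $n$ is large and $(\log_2 n)^{100}\le k\le 10^{-5}n^{\log_3 2}$. It equals $2(k-4)(n-k+1)(n-k+2)+4(n-k)+2$, and it is attained only by the join of an edge and a path. Among 4-connected planar triangulations, we show that the double wheel is the unique minimizer when $(\log_2 n)^{100}\le k\le 10^{-5}n/\log_2 n$. We also show that the minimum passes from linear to nearly quadratic at $k=\Theta(\log n)$. The proofs adapt a method for counting Hamiltonian cycles: either there are many independent local choices, or there is a large ``double wheel'' structure.
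\end{abstract}

\section{Introduction}

A \emph{planar triangulation} is a simple plane graph on at least three vertices whose faces are all bounded by triangles. For a graph $G$, let $c_k(G)$ denote the number of its \emph{$k$-cycles}, that is, cycles of length $k$. Throughout, $\sigma=\log_3 2$, and all other logarithms are to base 2.

In 1963, Moon and Moser \cite{MM63} constructed $n$-vertex planar triangulations whose longest cycles have length $O(n^{\sigma})$. Chen and Yu \cite{CY02} proved in 2002 that every 3-connected planar graph has a cycle of length $\Omega(n^\sigma)$. A triangulation has cycles of all lengths up to its circumference. Thus the lengths that occur in every $n$-vertex planar triangulation are those up to $\Theta(n^\sigma)$, and one may ask how often they must occur.

\begin{prob}\label{problem}
Determine the minimum of $c_k(G)$ over all planar triangulations $G$ with $n$ vertices.
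\end{prob}

This question goes back to Hakimi and Schmeichel \cite{HS79}, who in 1979 found tight bounds for $c_3(G)$ and $c_4(G)$ and gave estimates for longer cycles. The corresponding maximum has received much attention; see \cite{LW26} and its references. For the minimum, the best general bound that we know of is due to Lo and Zamfirescu \cite{LZ22}. They proved that $c_k(G)=\Omega(n)$ whenever $3\le k\le 3+\lceil((n-3)/2)^\sigma\rceil$.

Let $F_n$ be obtained from a path on $n-2$ vertices by adding two adjacent vertices, each joined to the whole path. In this paper, we solve Problem~\ref{problem} for all $k$ from a power of $\log n$ up to a constant multiple of $n^\sigma$. The answer has order $kn^2$.

\begin{theo}\label{main1}
Let $n$ be sufficiently large, let $(\log n)^{100}\le k\le 10^{-5}n^\sigma$, and let $G$ be a planar triangulation with $n$ vertices. Then
\[c_k(G)\ge 2(k-4)(n-k+1)(n-k+2)+4(n-k)+2,\]
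and equality holds precisely when $G\cong F_n$.
\end{theo}

By the construction of Moon and Moser, the upper limit on $k$ is best possible up to the constant factor.

The \emph{double wheel} $W_n$ is the join of an $(n-2)$-cycle and two non-adjacent vertices. Hakimi, Schmeichel, and Thomassen \cite{HST79} conjectured that $W_n$ minimizes $c_n$ among 4-connected planar triangulations, and Liu, Wang, and Yu \cite{LWY21} proved a bound of the conjectured order $n^2$. For other lengths, Lo and Zamfirescu \cite{LZ22} showed that 4-connected planar triangulations have $\Omega(n)$ $k$-cycles for every $3\le k\le n$. They obtained $\Omega(n^2)$ for many values of $k$ under additional conditions on the triangulation. We prove an exact bound with no such conditions.

\begin{theo}\label{main2}
Let $n$ be sufficiently large, let $(\log n)^{100}\le k\le 10^{-5}n/\log n$, and let $G$ be a 4-connected planar triangulation with $n$ vertices. Then
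\[c_k(G)\ge 2(k-4)(n-2)(n-k+1)+2(n-2),\]
and equality holds precisely when $G\cong W_n$.
\end{theo}

Some lower limit on $k$ is needed in these theorems, because a triangulation with maximum degree 6 has at most $6^kn$ $k$-cycles. Our last result shows that the minimum in Problem~\ref{problem} is $2^{\Theta(k)}n$ for large $k\le\log n$, and that it is at least $n^2/k^2$ once $k\ge 32\log n$.

\begin{theo}\label{main3}
Let $G$ be a planar triangulation with $n$ vertices, and let $3\le k\le 10^{-5}n^\sigma$. Then $c_k(G)\ge n\cdot\min\{n,2^{k/32}\}/k^2$.
\end{theo}

We have not optimized the constants. We do not obtain exact values for $k<(\log n)^{100}$, and our proof of Theorem~\ref{main2} does not reach lengths linear in $n$.

The plan of the proofs comes from the work of Liu and Yu \cite{LY21} on Hamiltonian cycles, which builds on Alahmadi, Aldred, and Thomassen \cite{AAT20} and on Lo \cite{Lo20}. There, independent local choices are turned into exponentially many Hamiltonian cycles by Tutte's theorem, and the obstacle to such choices is a pair of vertices with many common neighbors. We establish the same alternative for cycles of a prescribed length, with no assumption on connectivity.

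In Section 2, we prove a substitute for Tutte's theorem: a short cycle can be lengthened to a $k$-cycle while a large part of it is kept. We then deduce Theorem~\ref{main3}.

In Section 3, we show that a triangulation with at most $3kn^2$ $k$-cycles has two vertices with at least $0.99n$ common neighbors.

In Section 4, we count the $k$-cycles through two such vertices and prove Theorems~\ref{main1} and~\ref{main2}.

\medskip

We end this section with the notation used below. We write $|G|$ for $|V(G)|$, and $c_k(G,e)$ for the number of $k$-cycles of $G$ through the edge $e$. Deletion of vertices is denoted by $G-X$, and deletion of edges by $G\setminus F$. Asymptotic notation refers to $n\to\infty$ and is uniform in $G$ and $k$.

The two \emph{apexes} of an edge in a planar triangulation are the third vertices of its two faces. If an edge $uv$ of a cycle has an apex $a$ off the cycle, then \emph{inserting} $a$ means replacing $uv$ by $uav$. Thus $h$ edges of a cycle that have $h$ distinct apexes off it give rise to $2^h$ cycles.

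A \emph{near triangulation} is a 2-connected plane graph whose finite faces are triangles. Its \emph{chords} are the chords of its outer cycle, and its 2-cuts are exactly the pairs of ends of chords. A 2-connected plane graph is a \emph{circuit graph} if, after the deletion of any 2-cut, each component contains a vertex of the outer cycle.

\section{Preliminaries}

We begin with a version of the familiar argument that changes the length of a cycle one face at a time.

\begin{lem}\label{interval}
Let $Q$ be a path with at least one edge in a planar triangulation $T$. Then the lengths of the cycles containing $Q$ form a set of consecutive integers.
\end{lem}
\begin{proof}
Draw $T$ on the sphere and orient $Q$ from $u$ to $v$. For a cycle $Z\supseteq Q$, let $P$ be the other $u$--$v$ path of $Z$, and let $\Delta$ be the disc bounded by $Z$ on the left of $Q$. Call a face \emph{exposed} if it lies in $\Delta$ and has an edge on $P$.

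Suppose an exposed face has a vertex off $Z$, or has two edges on $P$ and its third edge not in $Q$. Removing it from $\Delta$ gives a cycle containing $Q$ whose length differs from $|Z|$ by one. Repeat this step as long as possible. It suffices to show that the final cycle, again denoted by $Z$, depends only on $Q$.

Suppose some exposed face has all its vertices on $P$, and choose one whose vertices span a shortest subpath of $P$. If only one of its edges is on $P$, then another of its edges is a chord in $\Delta$ spanning a shorter subpath. An exposed face under that chord has all its vertices on this subpath, a contradiction. So the face has two edges on $P$, and its third edge is in $Q$. Hence $Q$ is a single edge, and $Z$ bounds the face on its left.

Otherwise, every exposed face meets the set $U$ of inner vertices of $Q$; in particular $U\ne\emptyset$. All $u$--$v$ paths in $T-U$ pass through the same sequence of blocks. In each 2-connected block of this sequence, $P$ follows the boundary of the face containing $U$, with that face on a prescribed side. This determines $P$.
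\end{proof}

To apply Lemma~\ref{interval} we need long paths. As in \cite{LZ22}, the exponent $\sigma$ comes from the following result in \cite{CY02}.

\begin{lem}[Chen and Yu, 2002]\label{chenyu}
Every edge on the outer cycle of a circuit graph $H$ lies on a cycle of length at least $|H|^\sigma$.
\end{lem}

For 4-connected triangulations we use a theorem on Tutte paths from \cite{Th83}.

\begin{lem}[Thomassen, 1983]\label{tutte}
Let $H$ be a 2-connected plane graph with outer cycle $C$, and let $u\in V(C)$, $v\in V(H)\setminus\{u\}$, and $e\in E(C)$. Then $H$ has a $u$--$v$ path $P$ through $e$ such that each component of $H-V(P)$ has at most three neighbors on $P$, and at most two if it meets $C$.
\end{lem}

Suppose $H$ is a near triangulation in which no triangle has a vertex in its interior, and $|P|\ge3$. Then a component of $H-V(P)$ must meet $C$, and so it is cut off from the rest of $H$ by a chord. Hence $P$ is a Hamiltonian path if every chord of $H$ separates $u$ from $v$.

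\begin{lem}\label{longpath}
Let $D$ be a near triangulation with $N$ vertices, and let $u,v$ be distinct vertices of its outer cycle. Then the following statements hold.
\begin{itemize}
\item[\textup{(i)}] $D$ has a $u$--$v$ path of length at least $N^\sigma/4$.
\item[\textup{(ii)}] If no triangle of $D$ has a vertex in its interior, then $D$ has a $u$--$v$ path of length at least $N/(6\log N)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $C_1,C_2$ be the two $u$--$v$ paths in the outer cycle. A \emph{flap} on $C_i$ is a maximal near triangulation in $D$ bounded by a subpath of $C_i$ and one more edge, its \emph{base}. Let $X_i$ consist of the vertices of the flaps on $C_i$ other than the ends of their bases. Then $X_1\cap X_2=\emptyset$, and we may assume $|X_1|\le|X_2|$.

The near triangulation $D-X_1$ has at least $N/2$ vertices. Add the edge $uv$, if it is absent, so that $C_2+uv$ becomes the outer cycle. Any 2-cut of the resulting graph comes from a chord of $D-X_1$. One end of this chord is an inner vertex of $C_2$, and its two neighbors on $C_2$ lie on different sides of the chord. So the resulting graph is a circuit graph. By Lemma~\ref{chenyu}, $D$ has a $u$--$v$ path of length at least $\max\{1,(N/2)^\sigma-1\}\ge N^\sigma/4$. This proves (i).

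For (ii), we first show that a flap with $m+2$ vertices has a path between the ends of its base with at least $m/(2\log N)$ inner vertices. We use the heavy path decomposition of Sleator and Tarjan \cite{ST83}. Cut the flap along all its chords into \emph{cells}. These form a tree, which we root at the cell containing the base. For each non-leaf cell, call one child with the most descendants \emph{heavy} and the other children \emph{light}. The \emph{level} of a cell is the number of light cells on the path to it from the root. There are at most $1+\log N\le 2\log N$ levels.

Fix a level $i$. In each cell of smaller level, take the outer cycle. In each cell of level $i$, use Lemma~\ref{tutte} to take a Hamiltonian cycle through the edge shared with its parent (the base, for the root) and the edge shared with its heavy child, if any. The symmetric difference of all these cycles is a cycle through the base that contains every vertex of every cell of level $i$. A best choice of $i$ gives the required path.

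Now $D_0:=D-(X_1\cup X_2)$ is either the edge $uv$, or a near triangulation in which $u,v$ are non-adjacent and every chord separates $u$ from $v$. So $D_0$ has a Hamiltonian $u$--$v$ path. Also, by following one side of $D_0$ and replacing each base by a path as above, we get a $u$--$v$ path of length at least $|X_2|/(2\log N)$. Since $|D_0|\ge N/3$ or $|X_2|\ge N/3$, (ii) follows.
\end{proof}

Let $G$ be a planar triangulation with $n$ vertices, and let $k\ge3$. We call $(G,k)$ \emph{admissible} if $k\le10^{-5}n^\sigma$, or if $G$ is 4-connected and $k\le10^{-5}n/\log n$. The next lemma is our tool for reaching length exactly $k$.

\begin{lem}\label{extend}
Let $(G,k)$ be admissible, let $T$ be a planar triangulation with $|T|\ge n/1000$, and let $Z$ be a cycle in $T$ with $|Z|\le k$. Let $e,f$ be distinct edges of $Z$ such that $T\setminus\{e,f\}$ is a plane subgraph of $G$. Then $Z\setminus\{e,f\}$ has a component $B$ such that, for every $j$ with $|Z|\le j\le k$, some $j$-cycle of $T$ contains $B$, $e$, and $f$.
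\end{lem}
\begin{proof}
Let $A,B$ be the two components of $Z\setminus\{e,f\}$. Since $T$ is 3-connected, each vertex off $Z$ has three paths to $Z$ that are otherwise disjoint, and two of them end in the same component. So by symmetry we may assume that at least $|T|/2$ vertices lie in those blocks of $T-V(B)$ that contain an edge of $A$. Let $D_1,\ldots,D_m$ be these blocks.

Draw $T$ so that $B$ lies in the infinite face of $T-V(B)$. Then each $D_i$ is an edge or a near triangulation, and $A\cap D_i$ is a path whose ends are incident with the infinite face of $D_i$. If $G$ is 4-connected, then no triangle of $D_i$ has a vertex in its interior. Replace each path $A\cap D_i$ by a longest path in $D_i$ with the same ends. By Lemma~\ref{longpath}, we obtain a cycle through $B$, $e$, and $f$ of length at least
\[\sum_i|D_i|^\sigma/4\ge (n/2000)^\sigma/4.\]
If $G$ is 4-connected, its length is also at least $\sum_i|D_i|/(6\log n)\ge n/(12000\log n)$. Hence its length is at least $k$, and the assertion follows from Lemma~\ref{interval}.
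\end{proof}

It follows that many short cycles force many $k$-cycles.

\begin{lem}\label{square}
Let $(G,k)$ be admissible and let $e\in E(G)$. Then $e$ lies on at most $(2k\,c_k(G,e))^2$ cycles of length at most $k$.
\end{lem}
\begin{proof}
At most $2k\,c_k(G,e)$ paths have $e$ as an end edge and are contained in a $k$-cycle. We show that every cycle $Z$ through $e$ with $|Z|\le k$ is the union of two such paths. This is clear if $|Z|=k$.

So assume $|Z|<k$, and let $e=e_0,e_1,\ldots,e_{m-1}$ be the edges of $Z$ in order. By Lemma~\ref{extend}, $e$ lies on a $k$-cycle. Let $i$ be largest such that $e_0,\ldots,e_i$ lie on a common $k$-cycle; then $i<m-1$. By Lemma~\ref{extend} with $f=e_{i+1}$ and the choice of $i$, the edges $e_{i+1},\ldots,e_{m-1},e_0$ also lie on a common $k$-cycle.
\end{proof}

Our first source of independent local choices is a pair of edges on no short cycle.

\begin{lem}\label{far}
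Let $e$ be an edge of a planar triangulation $T$, and let $\ell\ge3$ be an integer. Then one of the following holds:
\begin{itemize}
\item[\textup{(i)}] Every other edge of $T$ lies with $e$ on a cycle of length less than $\ell$.
\item[\textup{(ii)}] The edge $e$ lies on at least $2^{(\ell-2)/8}$ cycles of length at most $2\ell$.
\end{itemize}
\end{lem}
\begin{proof}
For $f\ne e$, let $d(f)$ be the length of a shortest cycle through $e$ and $f$. If $abc$ is a face and $e\notin\{ab,ac\}$, then $d(ac)\le d(ab)+1$. Indeed, given a cycle through $e$ and $ab$, either $c$ can be inserted, or $ac$ is an edge or a chord of that cycle. Also, $d(f)=3$ when $f$ shares a face with $e$. So if (i) fails, then $d(f)=\ell$ for some $f$.

Let $Z$ be an $\ell$-cycle through $e$ and $f$. Write the components of $Z\setminus\{e,f\}$ as $A=p_0\ldots p_m$ and $B=q_0\ldots q_r$, where $e=p_0q_0$ and $m\ge(\ell-2)/2$. By minimality, $A$ is an induced path, and a vertex off $Z$ is an apex of at most two edges of $A$. If at least $m/2$ edges of $A$ have an apex off $Z$, then inserting apexes gives $2^{m/4}$ cycles, and (ii) holds. So assume that at least $m/2$ edges of $A$ have both apexes on $B$.

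Suppose $p_iq_b,p_jq_a\in E(T)$ with $i<j$ and $a<b$. Replacing $p_i\ldots p_j$ and $q_a\ldots q_b$ by these two edges gives another cycle through $e$ and $f$. Hence $j-i=b-a=1$. It follows that if $p_ip_{i+1}$ has both apexes on $B$, then they are $q_a$ and $q_{a+1}$ for some $a$, and $a$ increases strictly with $i$. Therefore the replacements of $p_ip_{i+1},q_aq_{a+1}$ by $p_iq_{a+1},p_{i+1}q_a$ can be made independently. This gives $2^{m/2}$ cycles, and again (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $e\in E(G)$. We claim that
\[c_k(G,e)\ge\min\{3n-6,\ 2^{(k-5)/32}/2\}/k.\]
For $k\le5$ this holds since $c_k(G,e)\ge1$ by Lemma~\ref{extend}. For $k\ge6$, apply Lemma~\ref{far} with $\ell=\lfloor k/2\rfloor$. In case (i), every edge lies with $e$ on a $k$-cycle by Lemma~\ref{extend}, so $c_k(G,e)\ge(3n-6)/k$. In case (ii), the claim follows from Lemma~\ref{square}. Summing over the $3n-6$ edges and dividing by $k$ gives the theorem.
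\end{proof}

\section{Planar triangulations with few $k$-cycles}

From now on, $n$ is sufficiently large and $(\log n)^{100}\le k\le n/\log n$. Set
\[t=\lceil10\log n\rceil,\qquad L=t^4,\qquad s=\lfloor k/(20L)\rfloor,\qquad w=\lfloor s/L^3\rfloor.\]
A planar triangulation, of any order, is \emph{sparse} if it has fewer than $2^t$ cycles of length at most $k-2$. By Lemma~\ref{far} with $\ell=8t+2$,
\begin{equation}\label{short}
\text{any two edges of a sparse triangulation lie on a cycle of length at most $L$.}\tag{$*$}
\end{equation}

A \emph{strip} is a path $p_0\ldots p_\ell$ all of whose edges have the same two apexes $x,y$, called its \emph{hubs}. The inner vertices of a strip have degree 4, and its hubs have degree at least 5 when $\ell\ge4$. A strip can be extended at each end in at most one way. Unless the triangulation is a double wheel, each edge lies in a unique maximal strip.

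We first show that there are many local choices when all strips are short.

\begin{lem}\label{nostrip}
Let $T$ be a planar triangulation with $|T|\ge L^2$ and with no strip of length 5. Then $T$ has at least $2^t$ cycles of length at most $2L$.
\end{lem}
\begin{proof}
By Lemmas~\ref{chenyu} and~\ref{interval}, $T$ has an $L$-cycle $Z$. Divide $Z$ into $t$ disjoint paths with $t^3$ vertices each. If none of these paths is induced, then each can be shortened independently, and we are done. So let $Q$ be one that is induced. Let $X$ be the set of apexes of its edges; then $X\cap V(Q)=\emptyset$.

By planarity, at most $2|X|$ vertices of $Q$ have three or more neighbors in $X$. At any other inner vertex of $Q$, the two edges of $Q$ have the same apexes. Since $T$ has no strip of length 5, we get $2|X|\ge\lfloor(t^3-2)/4\rfloor$, and so $|X|\ge t^3/9$. Hence there are at least $t^3/18$ distinct edges $e_i$ of $Q$ with distinct apexes $a_i$. Let $b_i$ be the other apex of $e_i$.

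We may assume that fewer than $2t$ vertices of $X$ are off $Z$, as otherwise we can insert $t$ apexes into $Z$ independently. Discard the indices $i$ with $a_i\notin V(Z)$. We may also assume that
\begin{itemize}
\item[(1)] there is no set $I$ of $t$ indices such that some path $R'$ contains $b_i$ and avoids $a_i$ for all $i\in I$, where $R'$ is a single vertex off $Z$ or a subpath of $Z-V(Q)$.
\end{itemize}
Indeed, the shortest subpath of $Q$ containing all $e_i$ with $i\in I$ could then be closed to a cycle through $R'$, and the vertices $a_i$ could be inserted independently.

By (1), fewer than $2t^2$ indices have $b_i\notin V(Z)$. So we can orient the path $R:=Z-V(Q)$ so that, for at least $t^3/40$ indices, $a_i$ precedes $b_i$ on $R$. For these indices, let $R_i$ be the subpath of $R$ from $a_i$ to $b_i$. No vertex $z$ lies on $t+1$ of the paths $R_i$, since otherwise the part of $R$ from $z$ onward would contradict (1). Hence $t$ of the paths $R_i$ are pairwise disjoint.

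Take a cycle containing $e_i$ and $R_i$, and delete $e_i$ together with the edges and inner vertices of $R_i$. Both ends of $e_i$ are adjacent to both $a_i$ and $b_i$, so the two remaining paths can be joined into a cycle by two of these four edges. Starting from $Z$, we can do this successively for any subset of the $t$ chosen indices. The resulting $2^t$ cycles contain different sets of edges of $Q$.
\end{proof}

Let $I$ be the set of inner vertices of a strip $p_0\ldots p_\ell$ in $T$, with $\ell\ge2$ and with hubs $x,y$. Then $T-I$ has a face bounded by $xp_0yp_\ell x$. If $xy\notin E(T)$, then adding $xy$ in this face gives a planar triangulation. If $xy\in E(T)$, then $T-I$ is the union of two planar triangulations that meet exactly in the edge $xy$. In either case, we call this operation \emph{closing} $I$, and we call the one or two resulting triangulations its \emph{pieces}.

A \emph{window} is the set of inner vertices of a strip of length $w+1$. Thus a window has $w$ vertices.

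\begin{lem}\label{windows}
Let $T$ be a sparse triangulation with $N\ge2s$ vertices. Then $T$ has pairwise disjoint windows that cover all but at most $5N/L$ vertices.
\end{lem}
\begin{proof}
Take a maximal family of edge-disjoint strips of length $s$, and choose a middle vertex in each. At most $3N/s$ vertices are chosen, and no two are adjacent. Close them one after another, each in the current piece containing it. We end with at most $4N/s$ pieces, none of which is a double wheel.

When a vertex $v$ is closed, its two neighbors on the strip get degree 3. Its hubs keep degree at least 5 in every piece containing them, because the five strip vertices on either side of $v$ are never deleted. Thus a vertex of degree 4 in a piece has the same incident faces as in $T$. Consequently, every strip of length at least 2 in a piece is a strip in $T$. Such a strip has length less than $3s$. Otherwise, the middle third of a substrip of length $3s$ shares an edge with a member of the family, and so the strip contains that member and its deleted vertex.

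Let $T'$ be a piece. In each maximal strip $p_0\ldots p_\ell$ of $T'$ with $\ell\ge5$, contract $p_2\ldots p_{\ell-2}$ to one vertex. Hubs again keep degree at least 5, so the result is a planar triangulation $T''$ with no strip of length 5.

Suppose $|T''|\ge L^2$. By Lemma~\ref{nostrip}, $T''$ has $2^t$ cycles of length at most $2L$. In each of them, replace every contracted vertex by a suitable subpath of its strip. Also replace every edge added in closing a vertex $v$ by the path of length 2 through $v$. This gives $2^t$ distinct cycles in $T$ of length at most $2L(3s+1)\le k-2$, a contradiction.

Hence $|T''|<L^2$ for every piece. So $V(T)$ is partitioned into at most $5NL^2/s$ sets, each a single vertex or the vertex set of a contracted path. Divide each of these sets into windows and a remainder of fewer than $w$ vertices. The remainders contain at most $5NL^2w/s\le5N/L$ vertices in total.
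\end{proof}

We now show that nearly all windows have the same hubs.

\begin{lem}\label{hubs}
Let $(G,k)$ be admissible, with $|G|=n$ and $c_k(G)\le3kn^2$. Then $G$ has fewer than $2^t$ cycles of length at most $k$, and some two vertices of $G$ have at least $0.99n$ common neighbors.
\end{lem}
\begin{proof}
By Lemma~\ref{square}, $G$ has at most $3n(6k^2n^2)^2<2^t$ cycles of length at most $k$. In particular $G$ is sparse. By Lemma~\ref{windows}, $G$ has a family of $\nu=(1-o(1))n/w$ disjoint windows. We consider only windows in this family.

Let $I$ and $J$ be windows with different pairs of hubs, say $\{a,b\}$ and $\{c,d\}$. No edge joins $I$ to $J$, since such an edge would lie on both strips. Close $I$, and then close $J$ in the piece that contains it. Let $T(I,J)$ be the resulting piece that contains the edge $ab$; it also contains the edge $cd$. The cycles of $T(I,J)$ give distinct cycles of $G$ with at most two more vertices, so $T(I,J)$ is sparse. Call the ordered pair $(I,J)$ \emph{large} if $|T(I,J)|\ge n/1000$, and \emph{small} otherwise. We claim that
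\begin{itemize}
\item[(1)] there are $o(\nu^2)$ large pairs.
\end{itemize}
Let $(I,J)$ be large. By \eqref{short} and Lemma~\ref{extend}, $T(I,J)$ has a $j$-cycle through $ab$ and $cd$ whenever $L\le j\le k$. Choose a subpath in each of $I$ and $J$ with between $w/3$ and $w/2$ vertices. There are $\Omega(w^4)$ such choices. For each choice, take a cycle of the appropriate length $j$, and route $ab$ and $cd$ through the two subpaths. We get a $k$-cycle of $G$ that meets $I\cup J$ exactly in these subpaths.

A $k$-cycle contains at least $w/3$ vertices from at most $3k/w$ windows, so it arises at most $(3k/w)^2$ times. Thus, if there are $\gamma\nu^2$ large pairs, then
\[3kn^2\ge c_k(G)=\Omega(\gamma\nu^2w^6/k^2)=\Omega(\gamma n^2w^4/k^2).\]
Hence $\gamma=O(k^3/w^4)=O(L^{16}/k)=O((\log n)^{64}/k)=o(1)$. This proves (1).

\begin{itemize}
\item[(2)] For each window $I$, at most $4n/(1000w)+2$ pairs $(I,J)$ are small.
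\end{itemize}
Let $I$ have hubs $a,b$, and let $T_1$ be a piece obtained by closing $I$. Let $J,J'$ be distinct windows in $T_1$ whose pairs of hubs differ from $\{a,b\}$. We show that $T(I,J)$ contains $J'$ or $T(I,J')$ contains $J$.

Suppose $T(I,J)$ does not contain $J'$. Then closing $J$ in $T_1$ gives a second piece $T_2$, which contains $J'$ and its hubs. Let $c,d$ be the hubs of $J$. The vertices of $T(I,J)-\{c,d\}$ and $J$ induce a connected subgraph of $T_1$ that avoids $T_2$ and contains $a$ or $b$. So closing $J'$ does not separate $J$ from the edge $ab$, and $T(I,J')$ contains $J$.

Therefore, if $m\ge1$ windows $J$ in $T_1$ form small pairs $(I,J)$, then for one of them $T(I,J)$ contains at least $(m-1)/2$ windows. So $(m-1)w/2<n/1000$. As there are at most two choices of $T_1$, (2) follows.

\medskip

By (1) and (2), some window has the same hubs as at least $(0.996-o(1))\nu$ others. These two hubs have at least $0.99n$ common neighbors.
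\end{proof}

\section{Planar triangulations close to a double wheel}

We first count the $k$-cycles in $F_{r+2}$ and $W_{r+2}$ for $5\le k<r$. Let $x,y$ be the two vertices joined to the path or cycle of order $r$, which we call the \emph{rim}. Call a cycle \emph{principal} if it contains $x$ and $y$ but no edge between them.

A principal $k$-cycle meets the rim in two disjoint paths, with $j$ and $k-2-j$ vertices for some $1\le j\le k-3$. A path can be attached to $x$ and $y$ in two ways, unless it is a single vertex. So the numbers of ways to attach both paths sum to $4(k-4)$ over all $j$. For each $j$, the paths can be placed from left to right in $\binom{r-k+4}{2}$ ways in $F_{r+2}$. In $W_{r+2}$ they can be placed in $r(r-k+3)$ ways, and each cycle is then counted twice. So the numbers of principal $k$-cycles are, respectively,
\[\alpha(r)=2(k-4)(r-k+3)(r-k+4)\quad\text{and}\quad\beta(r)=2(k-4)\,r\,(r-k+3).\]
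Adding the cycles that contain only one of $x,y$ or contain the edge $xy$, we get
\[c_k(F_n)=\alpha(n-2)+4(n-k)+2\quad\text{and}\quad c_k(W_n)=\beta(n-2)+2(n-2).\]
These are the bounds in Theorems~\ref{main1} and~\ref{main2}. In our range of $k$, we have $c_k(F_n)<c_k(W_n)\le3kn^2$.

Next we count paths in the part of a triangulation between two consecutive common neighbors of two vertices.

\begin{lem}\label{gap}
Let $G$ be a planar triangulation with fewer than $2^t$ cycles of length at most $k$. Let $D$ be the near triangulation formed by a 4-cycle $xpyqx$ and one of its sides, and let $D$ have $g\ge1$ interior vertices. Suppose that $xy\notin E(D)$, that no interior vertex of $D$ is adjacent to both $x$ and $y$, and that $x,y$ have a common neighbor outside $D$. Let $d_x$ and $d_y$ be the numbers of interior vertices adjacent to $x$ and to $y$, and let $R$ be the $p$--$q$ path formed by the neighbors of $y$ in $D$ in their order around $y$. Then $D$ has at least $4g-d_x-2d_y$ paths $P$ such that
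\begin{itemize}
\item[\textup{(i)}] $P$ joins one of $x,y$ to $q$ and avoids the other,
\item[\textup{(ii)}] $P-\{x,y\}$ is not a subpath of $R$, and
\item[\textup{(iii)}] $|P-\{x,y\}|\le k/\log n+2$.
\end{itemize}
\end{lem}
\begin{proof}
Exactly $d_y+4$ paths satisfy (i) but not (ii): $d_y+2$ of them start at $y$, and two start at $x$.

\medskip

{\it Case} 1. $g\le k/\log n$.

Then (iii) follows from (i). A 2-connected graph $H$ has at least $|E(H)|-|H|+2$ paths between any two given vertices. To see this, take an ear decomposition starting from a cycle through both vertices, and note that each ear lies on a new path between them.

The graph $D-y$ is 2-connected, with $g+3$ vertices and $3g+3-d_y$ edges. So it has at least $2g+2-d_y$ paths from $x$ to $q$. Likewise, $D-x$ has at least $2g+2-d_x$ paths from $y$ to $q$. Subtracting $d_y+4$ gives the assertion.

\medskip

{\it Case} 2. $g>k/\log n$.

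Let $T$ be obtained from $D$ by identifying $x$ and $y$ to a vertex $h$ and keeping one copy of each of $hp$ and $hq$. Then $T$ is a simple planar graph with $N:=g+3\ge2s$ vertices and $3N-6$ edges, so it is a planar triangulation. A cycle of $T$ corresponds to a cycle or an $x$--$y$ path in $D$, and such a path can be closed through a common neighbor outside $D$. Hence $T$ is sparse. By Lemma~\ref{windows}, $T$ has at least $N/(2w)$ disjoint windows avoiding $h$ and $q$.

Let $I$ be one of them, with hubs $a,b$. Close $I$, and consider a piece containing $hq$. If $ab\ne hq$, then this piece has a cycle of length at most $L$ through $ab$ and $hq$. Otherwise Lemma~\ref{far} would give $2^t$ cycles of length at most $16t+4$ in the piece, and $T$ would not be sparse. So, whether or not $ab=hq$, the graph $T-I$ has an $a$--$b$ path through $hq$ with at most $L$ vertices.

This path can be closed to a cycle through any subpath of $I$ with at most $L^2$ vertices, and there are at least $wL^2/2$ such subpaths. Each resulting cycle meets at most $L+1$ windows. Hence $T$ has at least $NL^2/(4(L+1))\ge6N$ cycles through $hq$ of length at most $2L^2\le k/\log n$. Deleting $hq$ from them, we obtain $6N$ paths in $D$ satisfying (i) and (iii). At least $6N-(g+4)\ge4g$ of these satisfy (ii).
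\end{proof}

We can now complete both proofs at once.

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2}]
In both theorems $(G,k)$ is admissible, and we may assume $c_k(G)\le3kn^2$. By Lemma~\ref{hubs}, $G$ has fewer than $2^t$ cycles of length at most $k$, and it has vertices $x,y$ with exactly $r\ge0.99n$ common neighbors. Label these $p_1,\ldots,p_r$ in their cyclic order around $x$, with indices modulo $r$.

Let $D_i$ be the near triangulation bounded by $xp_iyp_{i+1}x$ that contains no other $p_j$, and let $g_i$ be the number of its interior vertices. Put $g=\sum_ig_i=n-2-r$. If $xy\in E(D_i)$, then the apexes of $xy$ are $p_i$ and $p_{i+1}$, so $g_i=0$. We may therefore choose the labels so that $g_r=0$, and so that $xy\in E(D_r)$ if $xy\in E(G)$. Note that $xy\notin E(G)$ when $G$ is 4-connected.

If $g=0$, then $G\cong F_n$ or $G\cong W_n$, according as $xy$ is an edge or not, and we are done. So assume $g\ge1$. We show that the required inequality is then strict.

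Let $R_y$ be the path or cycle formed by the neighbors of $y$ other than $x$, in their order around $y$. Define $R_x$ similarly. Call an $x$--$y$ path \emph{standard} if its inner vertices form a nonempty subpath of $R_y$. We claim that
\begin{itemize}
\item[(1)] at least $\alpha(r)$ $k$-cycles of $G$ are unions of two standard paths, and at least $\beta(r)$ are if $xy\notin E(G)$.
\end{itemize}
Let $G_0$ be $F_{r+2}$ if $xy\in E(G)$ and $W_{r+2}$ otherwise, with rim vertices $p_1,\ldots,p_r$. To a path $xp_i\ldots p_jy$ of $G_0$, assign the standard path of the same length that starts with $xp_i$ and runs in the same direction. Its inner vertices lie on the corresponding part of $R_y$ between $p_i$ and $p_j$. So the assignment is injective, and it takes internally disjoint paths to internally disjoint paths. Applying it to the principal $k$-cycles of $G_0$, and noting that $\beta(r)\ge\alpha(r)$, we obtain (1).

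\medskip

\begin{itemize}
\item[(2)] $G$ has at least $(2.5-o(1))gk$ non-standard $x$--$y$ paths, each with between 1 and $k-4$ inner vertices and contained in the union of $k$ consecutive graphs $D_i$.
\end{itemize}
Let $d_{x,i}$ and $d_{y,i}$ be the numbers of interior vertices of $D_i$ adjacent to $x$ and to $y$. Then $d_{x,i}+d_{y,i}\le g_i$. We may assume that $x$ and $y$ were named so that $\sum_id_{y,i}\le g/2$. Thus
\[\sum_i(4g_i-d_{x,i}-2d_{y,i})\ge2.5g.\]
Since $k=o(r)$, there is a set $K$ of $2k$ consecutive indices in $\{1,\ldots,r-1\}$ with $\sum_{i\in K}g_i=o(g)$. Omitting these indices decreases the displayed sum by $o(g)$.

Let $i$ be an index below $K$ with $g_i\ge1$, and apply Lemma~\ref{gap} to $D_i$ with $q=p_{i+1}$. Let $P$ be one of the paths obtained, and let $j$ be an integer with $k/\log n+3\le j\le k-4$. If $P$ starts at $x$, continue it from $q$ along $R_y$ in the direction of increasing indices until it has $j$ vertices other than $x$, and then go to $y$. If $P$ starts at $y$, do the same along $R_x$ and end at $x$. By Lemma~\ref{gap}(ii), the resulting $x$--$y$ path is not standard. For indices above $K$, use $q=p_i$ and the opposite direction.

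All these paths are distinct. Indeed, a path constructed from an index on one side of $K$ does not reach the middle of $K$, so it determines that side. If $i$ is below $K$, then one end edge of the subpath formed by the inner vertices lies in $D_i$, and the other lies in some $D_{i'}$ with $i'>i$. This determines $i$, and hence $P$ and $j$. The other side is symmetric. So (2) holds.

\medskip

Consider a path from (2), with $j$ inner vertices. For all but $O(k)$ indices $i$, and for both directions, there is a standard path starting with $xp_i$ that has $k-2-j\ge2$ inner vertices and is internally disjoint from the given path. The two paths form a $k$-cycle. A cycle through $x$ and $y$ determines its two $x$--$y$ paths, and here exactly one of them is standard. So these cycles are distinct from each other and from those in (1). Their number is at least
\[(2.5-o(1))gk\cdot2(r-O(k))\ge4.9gkn.\]

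Finally, $\alpha(n-2)-\alpha(r)\le4gkn$ and $\beta(n-2)-\beta(r)\le4gkn$. Hence
\[c_k(G)\ge\alpha(n-2)+0.9gkn>c_k(F_n).\]
If $G$ is 4-connected, then in the same way $c_k(G)\ge\beta(n-2)+0.9gkn>c_k(W_n)$.
\end{proof}

\end{document}
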